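\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\rF}{\mathrm F}
\newcommand{\rH}{\mathrm H}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\avg}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for multilinear averages]{Short proofs of maximal and
$L^p$-improving estimates for multilinear averages}
\author{Claude}
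\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Cho, Lee and Shuin for multilinear
lacunary maximal averages over curved hypersurfaces. A single
Calder\'on--Zygmund decomposition, in which positivity turns the good parts
into constants, controls the level sets of the operator by those of dyadic
maximal functions. We also prove their $L^p$-improving theorem without the
nonlinear Brascamp--Lieb inequality. Each of the two statements needs a
correction, which we justify by a counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $m\ge2$ and a Borel probability measure $\mu$ on the closed unit ball of
$\R^{md}$. For an $m$-tuple $\rF=(f_1,\dots,f_m)$ of functions on $\R^d$ and
$\ell\in\Z$, put
\begin{equation}\label{def-A}
 A_\ell(\rF)(x)=\int\prod_{j=1}^m f_j(x-2^\ell y_j)\dd\mu(y),
 \qquad \fM_\mu(\rF)=\sup_{\ell\in\Z}|A_\ell(\rF)|,
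\end{equation}
and write $A=A_0$. Throughout we assume that
\begin{equation}\label{decay}
 |\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-s}
 \quad\text{for some } s>\frac{(m-1)d}{2}.
\end{equation}
The main example is the normalized surface measure of a compact smooth
hypersurface $\Sigma$ with at least $\kappa>(m-1)d$ nonzero principal
curvatures at every point. By Littman's theorem \cite{Littman}, every smooth
compactly supported density on such a hypersurface satisfies \eqref{decay}
with $s=\kappa/2$.\footnote{If $\Sigma$ has a boundary, majorize its measure by
such a density on a slightly larger hypersurface, dilate by $1/2$ and
normalize. This is harmless, since the averages are positive operators and
$\fM_\mu$ is unchanged by dyadic dilations of $\mu$.}
A second kind of average is attached to a compact surface $\cS\subset\R^d$ and
rotations $\Theta_1,\dots,\Theta_m$:
\begin{equation}\label{def-AS}
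 \cA_\cS^\Theta(\rF)(x)=\int_\cS\prod_{j=1}^m f_j(x+\Theta_jy)\dd\sigma_\cS(y).
\end{equation}
Our main aim is a simple proof of the bounds for $\fM_\mu$ due to Cho, Lee and
Shuin \cite[Theorem 1.6]{CLS}. We also reprove their $L^p$-improving estimate
for $\cA_\cS^\Theta$ \cite[Theorem 1.3]{CLS}. Theorem numbers refer to the
arXiv version of that paper.

In the linear case, C.~P.~Calder\'on \cite{Calderon} proved that the lacunary
spherical maximal function is bounded on $L^p$ for all $p>1$. Duoandikoetxea
and Rubio de Francia \cite{DR} showed that any power decay of $\widehat\mu$
suffices. For the bilinear lacunary spherical maximal function, the range
$p_1,p_2>1$ was obtained by Christ and Zhou \cite{CZ} when $d=1$, and by Borges
and Foster \cite{BF} when $d\ge2$. Gao \cite{Gao} extended the latter result to
all $m$. The method of \cite{BF,Gao} is a frequency decomposition followed by a
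bootstrap argument.

For general hypersurfaces, Grafakos, He, Honz\'ik and Park \cite{GHHP1} proved
$L^2\times\dots\times L^2\to L^{2/m}$ bounds. To go below $L^2$, Cho, Lee and
Shuin build on \cite{CZ}. They split every input into Littlewood--Paley pieces
and treat the low frequencies by induction on $m$. For the high frequencies,
a Calder\'on--Zygmund decomposition gives a weak type bound with polynomial
loss, and the wavelet-based multiplier theorem of \cite{GHHP2} gives a bound
with exponential gain. The two bounds are then interpolated.

We begin with the estimates at unit scale, which follow from Young's
convolution inequality. Below, $E_\nu$ averages over the dyadic cubes of side
$2^\nu$.

\begin{proposition}\label{prop}
If $r_1,\dots,r_m\in[1,2]$ and $\sum_j1/r_j<1+s/d$, then
\begin{equation}\label{L1}
 \|A(\rF)\|_1\lesssim\prod_{j=1}^m\|f_j\|_{r_j}.
\end{equation}
Moreover, there is $\varepsilon>0$ such that, whenever $n\ge0$ and
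$E_{-n}f_i=0$ for some $i$,
\begin{align}
 \|A(\rF)\|_2&\lesssim2^{-\varepsilon n}\prod_{j=1}^m\|f_j\|_2,\label{L2}\\
 \|A(1,\dots,1,f_i,1,\dots,1)\|_2&\lesssim2^{-\varepsilon n}\|f_i\|_1.
 \label{one}
\end{align}
\end{proposition}

Estimate \eqref{L1} is essentially \cite[Proposition 1.2]{CLS}. The $L^2$
argument behind \eqref{L2} is also known; see \cite{GGIPS,BFO} and
\cite[Lemma 2.2]{CLS2}. We include full proofs.

For $\cA_\cS^\Theta$, transversality takes the place of curvature.

\begin{theorem}\label{thm-imp}
Let $m\ge d\ge2$ and $k\in\{1,d-1\}$, and let $\cS\subset\R^d$ be a compact
$k$-dimensional $C^1$ surface. Let $v(y)$ be a unit tangent vector at $y$ if
$k=1$, and a unit normal vector if $k=d-1$. Suppose that
\begin{equation}\label{transv}
 \text{for each $y\in\cS$, any $d$ of $\Theta_1v(y),\dots,\Theta_mv(y)$
 are linearly independent.}
\end{equation}
Then $\|\cA_\cS^\Theta(\rF)\|_{d/(d-k)}\lesssim\prod_{j=1}^m\|f_j\|_m$.
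\end{theorem}

The statement in \cite{CLS} concerns $C^2$ surfaces of general dimension $k$.
However, it assumes $\frac{m-1}m\ge\frac{k(d-k)}d$, which forces
$k\in\{1,d-1\}$ among $1\le k\le d-1$. Its transversality hypotheses are
printed for the one plane $\R^k\times\{0\}$ and for at most $k+1$ rotations.
Its proof uses them for every tangent plane and for up to $d$ rotations, and
this is \eqref{transv}. That proof rests on the nonlinear Brascamp--Lieb
inequality \cite{BBBCF}. Ours uses a change of variables and the inequalities
of H\"older and Jensen.

We now state the main theorem.

\begin{theorem}\label{thm-main}
Assume \eqref{decay}. Let $1<p_1,\dots,p_m\le\infty$ and $1/p=\sum_j1/p_j$,
and suppose that
\begin{equation}\label{range}
 \sum_{j=1}^m\max\Big(\frac1{p_j},\frac12\Big)<1+\frac sd.
\end{equation}
Then $\|\fM_\mu(\rF)\|_p\lesssim\prod_{j=1}^m\|f_j\|_{p_j}$. In particular,
for the hypersurface $\Sigma$ this holds whenever $1<p_j\le2$ and
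$\frac1p<\frac{2d+\kappa}{2d}$.
\end{theorem}

The proof occupies Sections~\ref{sec-prop}, \ref{sec-main}
and~\ref{sec-lemmas}. It needs no Littlewood--Paley theory, wavelets,
induction, bootstrap, or interpolation of maximal operators. The idea is to
stop all the inputs on the same cubes and, by positivity, to replace their good
parts by constants. The cancellation of one bad part then gives a geometric
gain. With the help of \eqref{one} when there is only one bad part, every term
is bounded linearly by the measure of the stopping cubes. All scales can
therefore be summed in $L^1$.

Pairing a Calder\'on--Zygmund decomposition with single-scale smoothing is
familiar from Lacey's sparse bounds \cite{Lacey}. The closest multilinear
argument is that of Cao, Du and Yabuta \cite{CDY}, who also use a common
stopping family and cancellation in one input. Their sparse domination theorem
takes a weak type bound for the multi-scale operator as a hypothesis, whereas
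here the decomposition produces such a bound.

The same proof recovers the results of \cite{BF,Gao} mentioned above; compare
\cite[Remark 1.8]{CLS}.

\begin{corollary}\label{cor}
If $d\ge2$ and $\mu$ is the normalized surface measure on $\mathbb S^{md-1}$,
then the estimate of Theorem~\ref{thm-main} holds for all
$1<p_1,\dots,p_m\le\infty$.
\end{corollary}

\begin{remark}\label{rem}
The following facts, proved in Section~\ref{sec-rem}, account for the
differences between our statements and those of \cite{CLS}.
\begin{enumerate}
\item[(a)] Theorem 1.6 of \cite{CLS} is printed with $1\le p_j\le2$, but the
strong type estimate fails whenever some $p_j=1$. Thus Theorem~\ref{thm-main}
contains every case in which that statement is true.
\item[(b)] Theorem 1.3 of \cite{CLS} is false if transversality is assumed
only for the plane $\R^k\times\{0\}$.
\item[(c)] Theorem 1.5 of \cite{CLS}, on the lacunary maximal function of
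$\cA_\cS^\Theta$, is conditional on a smoothing estimate. That estimate never
holds, so the theorem requires no further proof.
\end{enumerate}
\end{remark}

\section*{Notations and definitions}

$\bullet$ Dyadic cubes are half-open, and $3Q$ is the concentric triple of $Q$.
We write $|E|$ for Lebesgue measure. Implicit constants never depend on the
functions or on the scales.

$\bullet$ We set $\avg f_{q,Q}=\big(|Q|^{-1}\int_Q|f|^q\big)^{1/q}$ and
$M_qf(x)=\sup_{Q\ni x}\avg f_{q,Q}$, the supremum being over dyadic cubes. By
the dyadic maximal theorem, $M_q$ is bounded on $L^p$ for $p>q$.

$\bullet$ Functions are Borel measurable. By Fubini's theorem, changing the
inputs on null sets changes the averages only on a null set.

\section{Proof of Proposition~\ref{prop}}\label{sec-prop}

For Schwartz functions,
\[
 A(\rF)(x)=\int_{\R^{md}}e^{2\pi ix\cdot(\xi_1+\dots+\xi_m)}\,
 \widehat\mu(\xi)\prod_{j=1}^m\widehat{f_j}(\xi_j)\dd\xi .
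\]
Hence, if $s_j\ge0$ and $\sum_js_j\le s$, then \eqref{decay} gives the
pointwise bound
\begin{equation}\label{conv}
 \big|\widehat{A(\rF)}\big|\lesssim g_1*\dots*g_m,
 \qquad g_j=(1+|\cdot|)^{-s_j}|\widehat{f_j}|.
\end{equation}
Bounds obtained in this way extend to nonnegative inputs by Fatou's lemma, and
then to all inputs because $|A(\rF)|\le A(|f_1|,\dots,|f_m|)$.

\subsection{The $L^1$-improving estimate \eqref{L1}}
Let $S=\sum_j1/r_j$, so that $1\le S<1+s/d$. Put $a_j=1/(r_jS)$ and
$s_j=a_js$, and define $u_j$ by
\[
 \frac1{u_j}=1-a_j=\frac1{r_j'}+a_j(S-1).
\]
Since $s>d(S-1)$, the weight $(1+|\cdot|)^{-s_j}$ lies in
$L^{1/(a_j(S-1))}$. So $\|g_j\|_{u_j}\lesssim\|f_j\|_{r_j}$ by the H\"older
and Hausdorff--Young inequalities. As $\sum_j1/u_j=m-1$, Young's inequality
gives, for $f_j\ge0$,
\[
 \|A(\rF)\|_1=\widehat{A(\rF)}(0)\lesssim\|g_1*\dots*g_m\|_\infty
 \le\prod_{j=1}^m\|g_j\|_{u_j}\lesssim\prod_{j=1}^m\|f_j\|_{r_j}.
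\]

\subsection{The smoothing estimates \eqref{L2} and \eqref{one}}
We may take $i=1$. Choose $0<\varepsilon\le1$ with
$(m-1)d/2+m\varepsilon\le s$. Use \eqref{conv} with $s_1=\varepsilon$ and
$s_j=d/2+\varepsilon$ for $j\ge2$. The inequalities of Young and
Cauchy--Schwarz give
\[
 \|A(\rF)\|_2\lesssim\|g_1\|_2\prod_{j\ge2}\|g_j\|_1
 \lesssim\|f_1\|_{H^{-\varepsilon}}\prod_{j\ge2}\|f_j\|_2 .
\]
In particular $A$ is bounded from $L^2\times\dots\times L^2$ to $L^2$, so this
inequality extends by continuity to all $f_j\in L^2$. If $E_{-n}f_1=0$, then
Poincar\'e's inequality on the cubes of side $2^{-n}$ gives
\[
 \Big|\int f_1\varphi\Big|=\Big|\int f_1(\varphi-E_{-n}\varphi)\Big|
 \lesssim2^{-n}\|f_1\|_2\|\nabla\varphi\|_2 .
\]
Thus $\|f_1\|_{H^{-1}}\lesssim2^{-n}\|f_1\|_2$. By H\"older's inequality,
$\|f_1\|_{H^{-\varepsilon}}\lesssim2^{-\varepsilon n}\|f_1\|_2$, and
\eqref{L2} follows.

For \eqref{one}, subtract from $e^{-2\pi ix\cdot\xi}$ its value at the center
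of each cube of side $2^{-n}$. This yields
\[
 |\widehat{f_1}(\xi)|\lesssim\min(1,2^{-n}|\xi|)\|f_1\|_1
 \le(2^{-n}|\xi|)^\varepsilon\|f_1\|_1 .
\]
The Fourier transform of $A(f_1,1,\dots,1)$ is
$\widehat\mu(\xi,0,\dots,0)\widehat{f_1}(\xi)$, and $s-\varepsilon>d/2$. So
Plancherel's theorem gives \eqref{one}. \qed

\section{A change of variables approach to $L^p$-improving estimates for
$\cA_\cS^\Theta$}\label{sec-imp}

This section proves Theorem~\ref{thm-imp} and is independent of the proof of
Theorem~\ref{thm-main}. We use the following fact from calculus. If the
derivative of a $C^1$ map $\Psi$ on a convex open set stays sufficiently close
to a fixed invertible matrix, then $\Psi$ is injective and
$|\det D\Psi|\gtrsim1$. Consequently,
\begin{equation}\label{cov}
 \int G\circ\Psi\lesssim\int G\qquad\text{for all }G\ge0.
\end{equation}

\subsection{Reductions}
Assume $f_j\ge0$ and let $p=d/(d-k)$. It suffices to treat $m=d$. Indeed, the
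$m$ sets $J_i=\{i,\dots,i+d-1\}$, taken modulo $m$, cover each index $d$
times. Two applications of H\"older's inequality give
\[
 \|\cA_\cS^\Theta(\rF)\|_p\le\prod_{i=1}^m
 \Big\|\int_\cS\prod_{j\in J_i}f_j^{m/d}(\cdot+\Theta_jy)\dd\sigma_\cS(y)
 \Big\|_p^{1/m},
\]
and the $d$-linear case bounds the right side by
$C\prod_j\|f_j^{m/d}\|_d^{d/m}=C\prod_j\|f_j\|_m$.

By compactness we may replace $\cS$ by a coordinate patch $\gamma(B)$ with
$\gamma(0)\in\cS$, where $B\subset\R^k$ is an arbitrarily small ball centered
at $0$. Writing $\gamma_j=\Theta_j\gamma$, we must show that
\[
 T(\rF)(x)=\int_B\prod_{j=1}^df_j(x+\gamma_j(t))\dd t
 \quad\text{satisfies}\quad
 \|T(\rF)\|_p\lesssim\prod_{j=1}^d\|f_j\|_d .
\]

\subsection{The case $k=d-1$}
By H\"older's inequality,
\[
 \|T(\rF)\|_d^d\le\int_{\R^d\times B^d}\prod_{j=1}^d
 f_j(x+\gamma_j(t_j))^d\dd x\dd t_1\cdots\mathrm dt_d .
\]
The map $\Psi(x,t_1,\dots,t_d)=(x+\gamma_j(t_j))_{j=1}^d$ acts between spaces
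of dimension $d^2$, and its derivative does not depend on $x$. Suppose that
$(\dot x,\dot t_1,\dots,\dot t_d)$ lies in the kernel of $D\Psi$ at $t=0$. Then
$\dot x=-D\gamma_j(0)\dot t_j$ is orthogonal to $\Theta_jv(\gamma(0))$ for
every $j$. By \eqref{transv}, $\dot x=0$, and hence every $\dot t_j=0$. So
\eqref{cov} applies and bounds the integral by $C\prod_j\|f_j\|_d^d$.

\subsection{The case $k=1$}
This case is an instance of the nonlinear Loomis--Whitney inequality of
Bennett, Carbery and Wright \cite{BCW}; see also \cite{CHV}. We prove it
directly. As in \cite{BCW}, we move along the fibers of the maps one after
another. The passage to entropy is that of Carlen and Cordero-Erausquin
\cite{CC}, and the resampling device is familiar from entropy proofs of
Sidorenko-type inequalities \cite{Szegedy}.

Put $\gamma_0=0$ and $\pi_j(x,t)=x+\gamma_j(t)$ for $0\le j\le d$. By duality
we need
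\[
 \Lambda:=\int_{\R^d\times B}\prod_{j=0}^df_j(\pi_jw)\dd w\lesssim1
 \qquad\text{when }\|f_0\|_d=\dots=\|f_d\|_d=1 .
\]
We may assume that the $f_j$ are bounded and compactly supported, and that
$\Lambda>0$. Let $w$ be a random point with density
$u=\Lambda^{-1}\prod_jf_j\circ\pi_j$. Then $\pi_jw$ has density
$u_j(z)=\int_Bu(z-\gamma_j(t),t)\dd t$.

The densities $u$ and $u_j$ are bounded with bounded support, so $\log u(w)$
and $\log u_j(\pi_jw)$ are integrable. The variables $\log f_j(\pi_jw)$ are
integrable too, since they are bounded above and their sum is
$\log(\Lambda u(w))$. We use Jensen's inequality in the form
\begin{equation}\label{jensen}
 \E\log\frac{G(Z)}{P(Z)}\le\log\int G
 \qquad\text{if $Z$ has density $P$ and $G\ge0$.}
\end{equation}
Take $Z=\pi_jw$ and $G=f_j^d$, and sum over $j$. This gives
\begin{equation}\label{entropy}
 d\log\Lambda\le\sum_{j=0}^d\E\log u_j(\pi_jw)-d\,\E\log u(w).
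\end{equation}

To bound the right side, we construct random points $w_j=(x_j,t_j)$ for
$0\le j\le d+1$. Let $w_0$ have density $u$. Given $w_0,\dots,w_j$, put
$z=\pi_jw_j$, draw $t_{j+1}$ with density $u(z-\gamma_j(t),t)/u_j(z)$, and set
$x_{j+1}=z-\gamma_j(t_{j+1})$. This step resamples $w_j$ conditionally on
$\pi_jw_j$, so every $w_j$ has density $u$. The vector
$Z=(x_0,t_0,\dots,t_{d+1})$ has density
\[
 P=\prod_{j=0}^{d+1}u(w_j)\Big/\prod_{j=0}^du_j(\pi_jw_j),
\]
and
\[
 x_{d+1}=x_0-\gamma_d(t_{d+1})+\sum_{j=1}^d(\gamma_j-\gamma_{j-1})(t_j).
\]
By \eqref{transv}, the $d$ vectors $\gamma_j'(0)-\gamma_{j-1}'(0)$ are linearly
independent. So \eqref{cov} applies to the map
$(t_1,\dots,t_d)\mapsto x_{d+1}$, and the function $G=u(w_0)u(w_{d+1})$ of $Z$
satisfies $\int G\le C$. For this $G$ and $P$, the left side of \eqref{jensen}
equals the right side of \eqref{entropy}. Hence $\Lambda^d\le C$. \qed

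\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

By \eqref{range} and Proposition~\ref{prop}, we can choose $r_j\in[1,2]$ with
$r_j<p_j$ for which \eqref{L1} holds. This is the only use of \eqref{range}.
Fix $0<\theta<1$ so small that the exponents defined by
\[
 \frac1{q_j}=\frac{1-\theta}{r_j}+\frac\theta2
\]
satisfy $q_j<p_j$. Note that $r_j\le q_j\le2$, and put
$\delta=\theta\varepsilon$.

We need two lemmas, both proved in Section~\ref{sec-lemmas}. The first is a
local form of Proposition~\ref{prop}, and it serves to prove the second.

\begin{lemma}\label{lem-local}
Let $R$ be a dyadic cube of side $2^\ell$ and let $\rH=(h_1,\dots,h_m)$. If
$E_{\ell-n}h_i=0$ for some $i$ and some $n\ge0$, then
\[
 \int_R|A_\ell(\rH)|\lesssim2^{-\delta n}|R|\prod_{j=1}^m\avg{h_j}_{q_j,3R}.
\]
If $h_j$ is constant for every $j\ne i$, then $q_i$ may be replaced by $1$.
\end{lemma}

\begin{lemma}\label{lem-level}
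Let $C_0=2^{md}+1$. For nonnegative $f_j\in L^{q_j}_{\mathrm{loc}}$,
\[
 \big|\{\fM_\mu(\rF)>C_0\}\big|\lesssim\sum_{j=1}^m\big|\{M_{q_j}f_j>1\}\big|.
\]
\end{lemma}

The theorem is trivial for $p=\infty$. So let $p<\infty$, $f_j\ge0$ and
$\|f_j\|_{p_j}=1$. For $\lambda>0$, apply Lemma~\ref{lem-level} to the
functions $\lambda^{-p/p_j}f_j$. Since $\sum_jp/p_j=1$, we obtain
\[
 \big|\{\fM_\mu(\rF)>C_0\lambda\}\big|\lesssim
 \sum_{j=1}^m\big|\{M_{q_j}f_j>\lambda^{p/p_j}\}\big|.
\]
The terms with $p_j=\infty$ vanish. Integrating against
$p\lambda^{p-1}\dd\lambda$ and using $q_j<p_j$, we conclude that
\[
 \|\fM_\mu(\rF)\|_p^p\lesssim\sum_{j:\,p_j<\infty}\|M_{q_j}f_j\|_{p_j}^{p_j}
 \lesssim1 .
\]
This proves Theorem~\ref{thm-main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition \eqref{decay} holds with $s=(md-1)/2$. So it suffices to check
\eqref{L1} with all $r_j=1$; this estimate is due to \cite{IPS} for $m=2$ and
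to \cite{Gao} in general. The orthogonal projection of $\mu$ along a
$d$-dimensional subspace has the bounded density $c(1-|z|^2)_+^{(d-2)/2}$.
Hence the image of $\mu$ under $y\mapsto(y_j-y_m)_{j<m}$ has bounded density.
For $f_j\ge0$ it follows that
\[
 \|A(\rF)\|_1=\int f_m(x)\int\prod_{j<m}f_j(x+y_m-y_j)\dd\mu(y)\dd x
 \lesssim\prod_{j=1}^m\|f_j\|_1 .\qedhere
\]
\end{proof}

\section{Proofs of Lemmas~\ref{lem-local} and \ref{lem-level}}
\label{sec-lemmas}

\subsection{Proof of Lemma~\ref{lem-local}}
By scaling, assume $\ell=0$. The values of $A(\rH)$ on $R$ do not change if an
input is multiplied by $\one_{3R}$. This multiplication preserves the condition
$E_{-n}h_i=0$, because $3R$ is a union of dyadic unit cubes. Consider the
$m$-linear operator
\[
 \rH\longmapsto\one_R\,A(h_1,\dots,h_i-E_{-n}h_i,\dots,h_m).
\]
By \eqref{L1}, it maps $\prod_jL^{r_j}$ to $L^1$ with norm $N_0\lesssim1$. By
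\eqref{L2} and the Cauchy--Schwarz inequality on $R$, it maps $\prod_jL^2$ to
$L^1$ with norm $N_1\lesssim2^{-\varepsilon n}$. By the multilinear
Riesz--Thorin theorem \cite[Theorems 4.4.1 and 5.1.1]{BL}, it maps
$\prod_jL^{q_j}$ to $L^1$ with norm at most
$N_0^{1-\theta}N_1^\theta\lesssim2^{-\delta n}$. This is the first assertion.
The second follows from \eqref{one}, applied to $\one_{3R}h_i$, and the
Cauchy--Schwarz inequality on $R$. \qed

\subsection{Proof of Lemma~\ref{lem-level}}
Let $\Omega=\bigcup_j\{M_{q_j}f_j>1\}$. We may assume $|\Omega|<\infty$. Then
$\Omega$ is the disjoint union of the maximal dyadic cubes $Q$ with
$\max_j\avg{f_j}_{q_j,Q}>1$, which we call stopping cubes. By maximality,
$\avg{f_j}_{q_j,Q}\le2^d$ for every stopping cube $Q$ and every $j$. Outside
$\Omega$ we have $f_j\le1$ almost everywhere.

Let $\Omega_\nu$ be the union of the stopping cubes of side $2^\nu$, and put
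\[
 b_{j,\nu}=\one_{\Omega_\nu}(f_j-E_\nu f_j).
\]
Then $E_\nu b_{j,\nu}=0$, and $\avg{b_{j,\nu}}_{q_j,Q}\le2^{d+1}$ on each cube
$Q$ of $\Omega_\nu$. Moreover,
\begin{equation}\label{major}
 0\le f_j\le2^d+\sum_{\nu\in\Z}b_{j,\nu}\quad\text{almost everywhere.}
\end{equation}

Let $\Omega^*$ be the union of the triples of the stopping cubes, so that
$|\Omega^*|\le3^d|\Omega|$. If $x\notin\Omega^*$ and $|y_j|\le1$, then
$x-2^\ell y_j\notin\Omega_\nu$ for all $\nu\ge\ell$. So at such points $x$,
only the terms of \eqref{major} with $\nu<\ell$ contribute to $A_\ell$. For
$\bn=(n_1,\dots,n_m)$ with integer entries $n_j\ge0$, define
$\rH_{\ell,\bn}=(h_1,\dots,h_m)$ by
\[
 h_j=2^d\quad\text{if }n_j=0,\qquad
 h_j=b_{j,\ell-n_j}\quad\text{if }n_j\ge1 .
\]
Insert \eqref{major} into $A_\ell(\rF)$ and multiply out. The expansion
converges absolutely almost everywhere, by \eqref{L1} applied locally and the
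bound $\sum_\nu|b_{j,\nu}|\le f_j+2^d$. The term $\bn=0$ equals $2^{md}$, so
\begin{equation}\label{expand}
 \fM_\mu(\rF)\le2^{md}+\sum_{\bn\ne0}\sum_{\ell\in\Z}|A_\ell(\rH_{\ell,\bn})|
 \quad\text{a.e. outside }\Omega^* .
\end{equation}

We claim that, for $\bn\ne0$,
\begin{equation}\label{claim}
 \|A_\ell(\rH_{\ell,\bn})\|_1\lesssim
 2^{-\delta\max_jn_j}\sum_{j=1}^m|\Omega_{\ell-n_j}| .
\end{equation}
Let $I=\{j:n_j\ge1\}$, and fix a dyadic cube $R$ of side $2^\ell$. For $j\in I$
put
\[
 \alpha_j=\frac{|\Omega_{\ell-n_j}\cap3R|}{|3R|}\le1 .
\]
Each cube of $\Omega_{\ell-n_j}$ is either contained in $3R$ or disjoint from
it. Hence $\avg{h_j}_{q,3R}\lesssim\alpha_j^{1/q}$ for $1\le q\le q_j$.

Apply Lemma~\ref{lem-local} with an index $i$ for which $n_i$ is largest. If
$I$ has at least two elements, then $\sum_{j\in I}1/q_j\ge1$, and so
$\prod_{j\in I}\alpha_j^{1/q_j}\le\max_{j\in I}\alpha_j$. If $I=\{i\}$, the
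second assertion of the lemma gives the factor $\alpha_i$ directly. In both
cases,
\[
 \int_R|A_\ell(\rH_{\ell,\bn})|\lesssim
 2^{-\delta n_i}\sum_{j\in I}|\Omega_{\ell-n_j}\cap3R| .
\]
The cubes $3R$ have bounded overlap, so summing over $R$ proves \eqref{claim}.

Finally, $\sum_\ell|\Omega_{\ell-n_j}|=|\Omega|$. By \eqref{expand},
Chebyshev's inequality and \eqref{claim},
\[
 \big|\{\fM_\mu(\rF)>C_0\}\big|\lesssim
 |\Omega^*|+\sum_{\bn\ne0}2^{-\delta\max_jn_j}|\Omega|\lesssim|\Omega| .
\]
This proves the lemma. \qed

\section{Proof of Remark~\ref{rem}}\label{sec-rem}

\subsection{Part (a)}
Suppose that $p_1=1$. Since $s>d/2$, the marginal of $\mu$ in the variable
$y_1$ has a density $\rho\in L^2$. Choose $0<a\le1$ such that $\rho$ has
positive integral over $U=\{a<|z|\le2a\}$. For large $N$, let
\[
 f_1=\one_{B(0,1)},\qquad
 f_j(x)=(1+|x|)^{-d/p_j}\one_{B(0,2^{N+2})}(x)\quad(j\ge2).
\]
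Then $\prod_j\|f_j\|_{p_j}\lesssim N^{1/p-1}$. For $z\in U$ and
$0\le\ell\le N$,
\[
 A_\ell(\rF)(2^\ell z)\gtrsim
 2^{-\ell d/p}\cdot2^{\ell d}\int_{B(z,2^{-\ell})}\rho .
\]
By Lebesgue's differentiation theorem and Fatou's lemma, there is $\ell_0$,
independent of $N$, such that $\int_{2^\ell U}\fM_\mu(\rF)^p\gtrsim1$ for
$\ell_0\le\ell\le N$. The annuli $2^\ell U$ are disjoint, so
$\|\fM_\mu(\rF)\|_p\gtrsim N^{1/p}$. The strong type estimate therefore fails.

\subsection{Part (b)}
Take $d=m=3$ and $k=2$. Let $\Theta_1$ be the identity, and let $\Theta_2$ and
$\Theta_3$ be quarter turns about $e_1$ and $e_2$, respectively. The planes
$\Theta_j(\R^2\times\{0\})$ are the three coordinate planes, so the printed
hypotheses hold.

Let $\cS$ be the disc of radius $1/2$ in $e_1^\perp$ centered at $0$, and let
$f_j$ be the indicator of $\{|x|\le2,\ |x\cdot\Theta_je_1|\le\tau\}$. Every
$\Theta_je_1$ is orthogonal to $e_2$. So for small $\tau$ we have
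$\cA_\cS^\Theta(\rF)\gtrsim1$ on the $\tau$-neighborhood of the segment
$[0,e_2]$. The asserted estimate would give $\tau^{2/3}\lesssim\tau$, which
fails as $\tau\to0$.

\subsection{Part (c)}
The hypothesis in question is that, for some fixed exponents and some
$\eta>0$,
\[
 \|\cA_\cS^\Theta(\rF)\|_p\lesssim2^{-\eta|\bn|}\prod_{j=1}^m\|f_j\|_{p_j}
\]
whenever each $\widehat{f_j}$ is supported in
$\{2^{n_j-1}\le|\xi|\le2^{n_j+1}\}$. Fix a nonzero Schwartz function
$\phi\ge0$ with $\widehat\phi$ compactly supported; it is positive almost
everywhere. Fix nonzero real numbers $c_j$ with $\sum_jc_j=0$, and let
$f_j(x)=e^{2\pi ic_jx\cdot\Theta_j\zeta}\phi(x)$. For large $|\zeta|$, the
support condition holds with $2^{n_j}\simeq|\zeta|$. Since
$\sum_jc_j\,\Theta_jy\cdot\Theta_j\zeta=0$, we have
$|\cA_\cS^\Theta(\rF)|=\cA_\cS^\Theta(\phi,\dots,\phi)$ for every $\zeta$.
Letting $|\zeta|\to\infty$ contradicts the hypothesis. \qed

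\end{document}
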